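\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[colorlinks=true]{hyperref}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{conjecture}{Conjecture}
\newtheorem*{convention}{Convention}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\hA}{\widehat{\mathcal{A}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\B}{\mathtt{B}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\rl}{\mathsf{Q}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
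\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\het}{\operatorname{ht}}
\newcommand{\lead}{\operatorname{lead}}
\newcommand{\ol}{\overline}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title{Braid symmetries on periodic bosonic extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\g$ be a finite-dimensional simple Lie algebra, $\B$ its braid group and
$\Delta$ the Garside element. To every braid $\beta$ divisible by $\Delta^6$
we attach an algebra $\cU_\beta$, obtained by rolling up the bosonic extension
of $\g$ along $\beta$. It has a PBW basis and a global basis. The centralizer
of $\beta$ acts on $\cU_\beta$ and permutes the global basis. The kernel of
this action is $\langle\beta\rangle$ if $\beta$ has elliptic image in the Weyl
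group, and is trivial otherwise. As an application, we obtain braid symmetries
for complex reflection groups such as $G_{31}$ and $G_{32}$.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $\g$ be a finite-dimensional simple Lie algebra with Weyl group $\W$ and
braid group $\B$. The group $\B$ acts on the quantum group $U_q(\g)$ by
Lusztig's symmetries \cite{Lu}. It also acts on the \emph{bosonic extension}
$\hA$, which is built from copies of $U_q^-(\g)$ indexed by $\Z$ and first
appeared as a quantum Grothendieck ring \cite{HL,JLO}. Kashiwara, Kim, Oh and
Park constructed a global basis of $\hA$ \cite{KKOP1}. They proved that the
braid symmetries $T_u$ $(u\in\B)$ permute it \cite{KKOP2} and act faithfully
\cite{KKOP3}.

The algebra $\hA$ is not finitely generated. It is covered by finitely
generated subalgebras attached to intervals of $\B$, but the symmetries move
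these subalgebras. Here we glue the two ends of an interval together. This
gives finitely generated algebras which keep a global basis and a large group
of symmetries.

\medskip
Fix $\beta\in\B$ such that $\Delta^{-6}\beta$ is a positive braid, and let $w$
be its image in $\W$. We call $w$ \emph{elliptic} if it fixes no non-zero
element of the root lattice. We prove the following.
\begin{enumerate}
\item There is an algebra $\cU_\beta$, the \emph{periodic bosonic extension},
in which an element of $\hA$ of small support is identified with its translate
by $T_\beta$, up to a torus factor. It has a PBW basis in $\ell(\beta)$ root
vectors over a torus of rank $\dim\ker(1-w)$ (Theorem~\ref{thm:PBW}).
\item The algebra $\cU_\beta$ has a bar-invariant global basis
(Theorem~\ref{thm:global}). The algebra and its basis depend only on the
conjugacy class of $\beta$.
\item The centralizer $C_\B(\beta)$ acts on $\cU_\beta$ and permutes the global
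basis (Theorem~\ref{thm:action}). The kernel is $\langle\beta\rangle$ if $w$
is elliptic, and is trivial otherwise (Theorem~\ref{thm:faithful}).
\item For each regular element of $\W$, the braid group of its centralizer,
which is a complex reflection group, acts in this way. The kernel is central
and cyclic, and it does not grow under the specialization $q=1$
(Section~\ref{sec:app}).
\end{enumerate}

\medskip
Three difficulties have to be overcome. First, distant parts of $\hA$ commute
up to a power of $q$ that depends on which part comes first, and on a circle
neither does. We remove this ambiguity by twisting the product with the Cayley
transform of $w$.

Second, the global basis of $\hA$ is a correction of a basis of ordered
products, and a circle has no preferred order. We show that the operators
which exchange neighboring pieces commute with one another. This yields a
normal ordering with no starting point.

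Third, the image of a generator under a long braid winds many times around the
circle and overlaps itself, so faithfulness on $\hA$ does not descend
directly. We use the fact that the action on the labels of the global basis is
local. Periodic labels can then be compared with finitely supported ones, for
which leading exponents are additive.

\medskip
The closest earlier work is the following. Periodic Hall algebras give
algebras of a similar shape when the period is a shift; see \cite{Z}. Canonical
bases for the cycle of length two, that is, for $U_q(\g)$, were constructed by
Qin \cite{Q} and by Berenstein and Greenstein \cite{BG}. Goncharov and
Kontsevich \cite{GK} attach cluster Poisson varieties to positive braids and
quantize them equivariantly under wild mapping class groups. We expect
$\cU_\beta$ to be related to their quantization, but we do not prove a
comparison. Twisting by a Cayley transform is an idea of Sevostyanov \cite{Se},
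and the lattice argument in Lemma~\ref{lem:conn} goes back to Elrifai and
Morton \cite{EM}.

The results have definite limits. They concern finite type and long periods
only, so $U_q(\g)$ itself is not covered. They do not settle the harder open
problem of whether every real element of the global basis of $\hA$ is a
cluster monomial. We also do not prove positivity, and we leave it as a
conjecture.

\begin{conjecture}
If $\g$ is simply-laced, the structure constants of the global basis of
$\cU_\beta$ have non-negative coefficients.
\end{conjecture}

Section~1 collects the facts about $\hA$ that we use. The algebras are
constructed in Section~2 and their global bases in Section~3. Section~4 treats
the symmetries, and Section~5 contains the applications.

\begin{convention}\leavevmode
\begin{enumerate}[{\rm(1)}]
\item A bilinear form evaluated on homogeneous elements of a graded algebra is
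evaluated on their degrees. Formulas written for homogeneous elements are
extended linearly.
\item For finitely supported sequences of integers, $\ba'<\ba$ means that
$a'_j<a_j$ at the smallest index $j$ where they differ.
\end{enumerate}
\end{convention}

\section{Preliminaries}

\subsection{Braid groups}
Let $\alpha_i$ $(i\in I)$ be the simple roots of $\g$ and $\rl$ the root
lattice. Fix an invariant form with $(\alpha_i,\alpha_i)\in2\Z_{>0}$. Let
$\B^+$ be the monoid generated by the standard generators $r_i$ of $\B$. We
write $\ell$ for the length, $\pi\colon\B\to\W$ for the projection, and
$\Delta\in\B^+$ for the reduced lift of the longest element.

Write $u\le v$ if $u^{-1}v\in\B^+$. This order makes $\B$ a lattice. It is
preserved by left multiplication by any element and by right multiplication by
$\Delta^{\pm1}$. Every braid lies between two powers of $\Delta$, and
$\Delta^2$ is central \cite{D}.

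\subsection{Bosonic extensions and their bases}
The $\Q(q^{1/2})$-algebra $\hA$ has generators $f_{i,m}$
$(i\in I,\ m\in\Z)$ of weight $(-1)^{m+1}\alpha_i$. For each $m$ the $f_{i,m}$
satisfy the quantum Serre relations, and for $m<n$ we have
\begin{equation}\label{eq:boson}
f_{i,m}f_{j,n}=q^{-(f_{i,m},f_{j,n})}f_{j,n}f_{i,m}
+\delta_{i,j}\,\delta_{n,m+1}\,(1-q^{(\alpha_i,\alpha_i)}).
\end{equation}
Let $\hA[m]$, $\hA_{\ge m}$ and $\hA_{<m}$ be the subalgebras generated by the
$f_{i,n}$ with $n=m$, $n\ge m$ and $n<m$, respectively. The bar involution is
the anti-automorphism that fixes the generators and inverts $q^{1/2}$.

\begin{theorem}[\cite{KKOP1,KKOP2,KKOP3}]\label{thm:known}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item Each $\hA[m]$ is isomorphic to $U_q^-(\g)$. Multiplication in decreasing
order of $m$ identifies the restricted tensor product of the $\hA[m]$ with
$\hA$.
\item The algebra $\hA$ has a homogeneous bar-invariant basis $\bG$, the
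normalized global basis. It contains $1$ and all $f_{i,m}$, and its
$\Z[q^{\pm1/2}]$-span $A$ is a subalgebra. It is indexed by finitely supported
sequences $\bb=(b_m)$ of upper global basis elements of the $\hA[m]$. In the
transition matrices, in either direction, between $\bG$ and the decreasing
products of the $b_m$, the $(\bb,\bb')$-entry vanishes unless
$\het b'_m\le\het b_m$ for all $m$.
\item The group $\B$ acts faithfully on $\hA$ by automorphisms $T_u$. They
permute $\bG$ and act on weights through $\pi$. They commute with the bar
involution and with the shift $f_{i,m}\mapsto f_{i,m+1}$.
\item We have $T_\Delta\hA[m]=\hA[m+1]$. If $u\le v$, then
$T_v\hA_{\ge0}\subset T_u\hA_{\ge0}$ and $T_u\hA_{<0}\subset T_v\hA_{<0}$.
\end{enumerate}
\end{theorem}

By \eqref{eq:boson} and (iv), for every $u\in\B$,
\begin{equation}\label{eq:far}
xy=q^{-(x,y)}yx\qquad\text{for }x\in T_u\hA_{<0},\ y\in T_{u\Delta}\hA_{\ge0}.
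\end{equation}
For $u\le v$, set
\[
A(u,v)=A\cap T_u\hA_{\ge0}\cap T_v\hA_{<0},\qquad \bG(u,v)=\bG\cap A(u,v),
\]
and let $L(u,v)$ be the $\Z[q]$-span of $\bG(u,v)$. We also use the
associative product
\[
y\diamond x=q^{-(x,y)/2}\,yx .
\]
The next theorem is the PBW theory of \cite[\S4]{KKOP2} (see also \cite{OP}),
translated by $T_u$ and written in the bar-invariant normalization.

\begin{theorem}\label{thm:knownPBW}
Let $u^{-1}v=r_{i_1}\cdots r_{i_l}$, and set
\[
P_k=T_{ur_{i_1}\cdots r_{i_{k-1}}}(f_{i_k,0}),\qquad
P(\ba)=P_l^{a_l}\diamond\cdots\diamond P_1^{a_1}\quad(\ba\in\Z_{\ge0}^l).
\]
\begin{enumerate}[{\rm(i)}]
\item The $P(\ba)$ form a $\Z[q^{\pm1/2}]$-basis of $A(u,v)$.
\item We have $\bG(u,v)=\{G(\ba)\}$, where
$G(\ba)\in P(\ba)+\sum_{\ba'<\ba}q\Z[q]\,P(\ba')$.
\item For $j<k$, the element $P_jP_k-q^{-(P_j,P_k)}P_kP_j$ is a linear
combination of the $P(\ba)$ with $\ba$ supported strictly between $j$ and $k$.
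\end{enumerate}
\end{theorem}

For non-zero $x\in A(u,v)$, let $\lead(x)$ be the largest $\ba$ such that
$P(\ba)$ occurs in $x$.

\begin{lemma}\label{lem:star}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item Let $u\le v\le v'$. The product $\diamond$ gives bijections
\[
A(v,v')\otimes A(u,v)\to A(u,v'),\qquad
L(v,v')\otimes_{\Z[q]}L(u,v)\to L(u,v').
\]
There is a bijection $*\colon\bG(v,v')\times\bG(u,v)\to\bG(u,v')$ such that
$y\diamond x\in y*x+qL(u,v')$. It is associative and commutes with the action
of $\B$.
\item We have $\lead(xy)=\lead(x)+\lead(y)$ and $\lead G(\ba)=\ba$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), concatenate words for $u^{-1}v$ and $v^{-1}v'$ and apply
Theorem~\ref{thm:knownPBW}\,(i),(ii). The operation $*$ concatenates the
exponents.

For (ii), reorder a product of the $P_k$ by
Theorem~\ref{thm:knownPBW}\,(iii). Each correction term lowers the exponent of
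some $P_j$ and leaves the exponents before $j$ unchanged. Its exponent vector
is therefore smaller. Since $<$ is a well-order on $\Z_{\ge0}^l$ compatible
with addition, the assertion follows.
\end{proof}

\subsection{Exchange operators}
For $u\le v\le v'$, define an endomorphism $\rho$ of $A(v,v')\otimes A(u,v)$ by
\[
\diamond\bigl(\rho(y\otimes x)\bigr)=q^{(x,y)/2}\,xy .
\]
Let the bar involution act on this tensor product factor by factor. Then
$\ol{\diamond(z)}=\diamond(\rho(\ol z))$. Applying this twice shows that $\rho$
is bijective and that
\begin{equation}\label{eq:rhobar}
\ol{\rho(z)}=\rho^{-1}(\ol z).
\end{equation}

Let $\hA^{(k)}$ be the span of the monomials in the $f_{i,m}$ with $m\ge0$ in
which at most $k$ factors have $m=0$. By \eqref{eq:boson}, it is the product of
$\hA_{\ge1}$ and the part of $\hA[0]$ of height at most $k$. Hence it is
spanned by a subset of $\bG$, by Theorem~\ref{thm:known}\,(ii). For
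$G\in\bG\cap T_u\hA_{\ge0}$, let $h_u(G)$ be the least $k$ with
$T_u^{-1}G\in\hA^{(k)}$.

\begin{lemma}\label{lem:tri}
Let $u\Delta\le v\le v'$, $x\in\bG(u,v)$ and $y\in\bG(v,v')$. Then
$\rho(y\otimes x)-y\otimes x$ is a linear combination of basis tensors
$y'\otimes x'$ with
\[
h_v(y')<h_v(y)\qquad\text{and}\qquad h_u(x')\le h_u(x).
\]
\end{lemma}

\begin{proof}
For the first inequality we may assume $v=1$. Put $k=h_1(y)$. Move the
generators in $x\in\hA_{<0}$ to the right through $y\in\hA^{(k)}$. Every use of
the constant term in \eqref{eq:boson} deletes a factor $f_{j,0}$. Thus
\[
q^{(x,y)/2}xy-y\diamond x\in\hA^{(k-1)}\hA_{<0},
\]
and Theorem~\ref{thm:known}\,(i) gives the inequality.

For the second we may assume $u=1$. Put $k=h_1(x)$. Since $y\in\hA_{\ge1}$, we
have $xy\in\hA^{(k)}$. In the decomposition
\[
A(1,v')\simeq A(v,v')\otimes A(\Delta,v)\otimes A(1,\Delta),
\]
the first two factors lie in $\hA_{\ge1}$ and the last spans $\hA[0]$. So
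$A(1,v')\cap\hA^{(k)}$ corresponds to
$A(v,v')\otimes(A(1,v)\cap\hA^{(k)})$, which gives the inequality.
\end{proof}

\section{Periodic bosonic extensions}

From now on we fix $\beta\in\B$ with $\Delta^6\le\beta$, and set
$w=\pi(\beta)$.

\subsection{The Cayley twist}
For $\lambda\in\Q\otimes\rl$, let $\lambda_0$ be its orthogonal projection to
$\ker(1-w)$. Set $\Gamma=\{\lambda_0\mid\lambda\in\rl\}$. This lattice is zero
exactly when $w$ is elliptic. Let $\mathsf c$ be the operator which is $0$ on
$\ker(1-w)$ and $(1+w)(1-w)^{-1}$ on its orthogonal complement. It is
skew-adjoint.

For $\xi=(\lambda,\nu)$ and $\xi'=(\lambda',\nu')$ in $\rl\oplus\Gamma$, define
\begin{align*}
\langle\xi,\xi'\rangle&=(\mathsf c\lambda,\lambda')+2(\lambda,\nu')-2(\nu,\lambda'),\\
\kappa(\xi,\xi')&=\langle\xi,\xi'\rangle-(\lambda,\lambda'),\\
\widetilde w\xi&=(w\lambda,\nu+\lambda_0).
\end{align*}

\begin{lemma}\label{lem:kappa}
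We have $\kappa(\xi',\widetilde w\xi)=-\kappa(\xi,\xi')$. The form $\kappa$ and
the skew-symmetric form $\langle\ ,\ \rangle$ are $\widetilde w$-invariant.
\end{lemma}

\begin{proof}
The identity $(\mathsf c+1)w\lambda-2\lambda_0=(\mathsf c-1)\lambda$ holds on
$\ker(1-w)$ and on its complement. Hence
\[
\kappa(\xi',\widetilde w\xi)
=-\bigl(\lambda',(\mathsf c-1)\lambda\bigr)+2(\lambda',\nu)-2(\nu',\lambda)
=-\kappa(\xi,\xi').
\]
Applying this twice gives the invariance of $\kappa$, and hence that of
$\langle\ ,\ \rangle$.
\end{proof}

Choose an even integer $N$ such that $\frac12\langle\ ,\ \rangle$ takes values
in $\frac1N\Z$, and put $t=q^{1/N}$. Set
\[
R=\Z[t^{\pm1}],\qquad S=\bigoplus_{\nu\in\Gamma}R\,K_\nu,\qquad
\cA=S\otimes_{\Z[q^{\pm1/2}]}A,
\]
where $S$ is the group algebra of $\Gamma$. Let $\cA(u,v)=S\otimes A(u,v)$.
The algebra $\cA$ is graded by $\deg(K_\nu x)=(\wt x,\nu)$. We extend
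$\diamond$ and $\rho$ by $S$-linearity, with $\wt K_\nu=0$. We extend the bar
involution by $\ol t=t^{-1}$ and $\ol{K_\nu}=K_\nu$.

Define a twisted product and an $S$-linear map on $\cA$ by
\[
x\circ y=q^{\langle x,y\rangle/2}\,xy,\qquad
\phi(K_\nu x)=K_{\nu+(\wt x)_0}\,T_\beta(x)\quad(x\in A).
\]
The bar involution is an anti-automorphism of $(\cA,\circ)$. The map $\phi$
acts on degrees by $\widetilde w$. It is an automorphism of $(\cA,\circ)$ and
commutes with the bar involution and with $\rho$. The definitions give
\begin{equation}\label{eq:norm}
y\diamond x=q^{\kappa(x,y)/2}\,y\circ x,\qquad
\diamond\bigl(\rho(y\otimes x)\bigr)=q^{-\kappa(x,y)/2}\,x\circ y,
\end{equation}
and \eqref{eq:far} becomes $x\circ y=q^{\kappa(x,y)}y\circ x$.

\subsection{The algebras and their PBW bases}

\begin{definition}
A \emph{chain of period $p$} is a sequence $\bu=(u_n)_{n\in\Z}$ in $\B$, taken
up to a shift of indices, such that
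\[
p\ge4,\qquad u_n\Delta\le u_{n+1},\qquad u_{n+p}=\beta u_n .
\]
We call the $u_n$ its \emph{cuts} and $F_n=\cA(u_n,u_{n+1})$ its \emph{pieces}.
Note that $\phi(F_n)=F_{n+p}$.
\end{definition}

\begin{definition}
Let $\cU(\bu)$ be the universal $R$-algebra equipped with homomorphisms
\[
\iota\colon\bigl(\cA(u_{n-1},u_{n+1}),\circ\bigr)\to\cU(\bu)\qquad(n\in\Z)
\]
which agree on common pieces and satisfy $\iota\phi=\iota$ and
\begin{equation}\label{eq:Ufar}
\iota(x)\iota(y)=q^{\kappa(x,y)}\iota(y)\iota(x)
\quad\text{for }x\in F_m,\ y\in F_n,\ 2\le n-m\le p-2 .
\end{equation}
\end{definition}

By Lemma~\ref{lem:kappa}, the relations \eqref{eq:Ufar} for $(m,n)$ and for
$(n,m+p)$ are equivalent. All the relations are stable under the bar
involution. So $\cU(\bu)$ has an anti-involution with
$\ol{\iota(x)}=\iota(\ol x)$.

Identify $F_n$ with $F_{n+p}$ by $\phi$, and set
\[
\VV(\bu)=\bigotimes_{n\in\Z/p}F_n\qquad\text{(tensor product over $S$).}
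\]
Let $\rho_n$ be the operator on $\VV(\bu)$ which acts by $\rho$ on
$F_n\otimes F_{n-1}$.

Consider a tensor with homogeneous components $x_n$, where
$x_{n+p}=\phi(x_n)$. Put $\kappa_{mn}=\kappa(x_m,x_n)$ for $m<n<m+p$. By
Lemma~\ref{lem:kappa}, this depends only on the residues of $m$ and $n$, and
$\kappa_{nm}=-\kappa_{mn}$. For an ordering $\sigma=(n_1,\dots,n_p)$ of $\Z/p$,
set
\[
\Pi_\sigma\Bigl(\bigotimes x_n\Bigr)
=q^{-\frac12\sum_{j<k}\kappa_{n_jn_k}}\;\iota(x_{n_1})\cdots\iota(x_{n_p}).
\]
Replacing any one $x_m$ by $K_\nu x_m$ multiplies this expression on the left
by $q^{-\frac12\sum_n\langle K_\nu,x_n\rangle}\iota(K_\nu)$. This factor does
not depend on $m$. So $\Pi_\sigma\colon\VV(\bu)\to\cU(\bu)$ is a well-defined
$R$-linear map.

\begin{lemma}\label{lem:swap}
Suppose that $m$ immediately precedes $n$ in $\sigma$, and let $\sigma'$ be
obtained by interchanging them. Then
\[
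\Pi_\sigma=\Pi_{\sigma'}\quad\text{if }m\ne n\pm1,\qquad
\Pi_\sigma=\Pi_{\sigma'}\rho_n\quad\text{if }m=n-1 .
\]
\end{lemma}

\begin{proof}
The first case is \eqref{eq:Ufar}. In the second, use \eqref{eq:norm}. The
operator $\rho$ preserves $\deg x_{n-1}+\deg x_n$. The terms of the exponent
which involve a third piece $F_k$, with $n<k<n-1+p$, depend only on this sum
and on $\deg x_k$.
\end{proof}

\begin{theorem}\label{thm:PBW}\leavevmode
\begin{enumerate}[{\rm(i)}]
\item Every $\Pi_\sigma$ is bijective.
\item For every $a\in\Z$, the map $\iota$ extends to an injective homomorphism
$(\cA(u_a,u_{a+p-1}),\circ)\to\cU(\bu)$.
\item Choose words for the $u_n^{-1}u_{n+1}$ $(0\le n<p)$. Let
$P_1,\dots,P_{\ell(\beta)}$ be the resulting root vectors of $A(u_0,u_p)$. Then
the monomials
\[
\iota(K_\nu)\,\iota(P_{\ell(\beta)})^{a_{\ell(\beta)}}\cdots\iota(P_1)^{a_1}
\]
form an $R$-basis of $\cU(\bu)$.
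\end{enumerate}
\end{theorem}

\begin{proof}
(A) Consider $p-1$ consecutive pieces $F_a,\dots,F_{a+p-2}$. Two of them are
neighbors modulo $p$ only if they are neighbors in $\Z$. So the defining
relations among these pieces hold in $(\cA(u_a,u_{a+p-1}),\circ)$, by
\eqref{eq:far}. Their normalized product in decreasing order is a bijection
onto this algebra, by Lemma~\ref{lem:star}\,(i). The computation in
Lemma~\ref{lem:swap} and the bijectivity of $\rho$ give the same conclusion
for every order.

\smallskip\noindent
(B) Take as letters the $K_\nu$ with $\nu\ne0$ and the elements of
$\bG(u_n,u_{n+1})\setminus\{1\}$ for $0\le n<p$. Call a word \emph{reduced} if
it has the form $K_\nu G_{p-1}\cdots G_0$, where trivial factors are omitted.

By (A), the defining relations are equivalent to a system of rewriting rules.
Each rule replaces a non-reduced word of length two by a combination of
reduced words in $S$ and the same pieces. Rewriting terminates. Indeed, each
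resulting word has fewer letters outside $S$, or has fewer inversions among
the indices of those letters, or is obtained by moving a $K_\nu$ to the left
or by merging two of them.

An overlap ambiguity involves at most three pieces. Since $p\ge4$, these lie
among $p-1$ cyclically consecutive pieces. Map them into
$\cA(u_a,u_{a+p-1})$ by suitable powers of $\phi$. By (A), the rules involved
hold there and the reduced words are linearly independent. So the two
reductions of the ambiguity agree.

By the diamond lemma \cite{Bg}, the reduced words form a basis of $\cU(\bu)$.
This proves (i) for $\sigma=(p-1,\dots,0)$. Lemma~\ref{lem:swap} gives (i) for
all $\sigma$.

\smallskip\noindent
(C) By (A), the algebra $(\cA(u_a,u_{a+p-1}),\circ)$ is presented by its pieces
and the relations between pairs of them. So $\iota$ extends to it, and the
extension is injective by (i). Part (iii) follows from (i) and
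Theorem~\ref{thm:knownPBW}\,(i).
\end{proof}

\subsection{Cyclic normal ordering}
Let $D(\sigma)$ be the set of $n\in\Z/p$ such that $n-1$ comes before $n$ in
$\sigma$.

\begin{proposition}\label{prop:Phi}
The operators $\rho_n$ commute with one another. The bijection
\[
\Phi=\Pi_\sigma\prod_{n\in D(\sigma)}\rho_n^{-1}\colon\ \VV(\bu)\to\cU(\bu)
\]
does not depend on $\sigma$, and
\begin{equation}\label{eq:Phibar}
\ol{\Phi(z)}=\Phi\Bigl(\prod_{n\in\Z/p}\rho_n\,(\ol z)\Bigr).
\end{equation}
\end{proposition}

\begin{proof}
If $m\ne n,n\pm1$, then $\rho_m$ and $\rho_n$ act on different factors. Now let
$\sigma$ begin with $(n-1,n,n+1)$, and let $\sigma'$ be obtained by reversing
these three entries. There are two ways to do this by three transpositions.
Since $n-1$ and $n+1$ are not neighbors modulo $p$, Lemma~\ref{lem:swap} gives
\[
\Pi_{\sigma'}\rho_{n+1}\rho_n=\Pi_\sigma=\Pi_{\sigma'}\rho_n\rho_{n+1}.
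\]
As $\Pi_{\sigma'}$ is injective, $\rho_n$ and $\rho_{n+1}$ commute. The
independence of $\sigma$ now follows from Lemma~\ref{lem:swap}.

Let $\sigma^{\mathrm{rev}}$ be the reversed ordering. Then
$\ol{\Pi_\sigma(z)}=\Pi_{\sigma^{\mathrm{rev}}}(\ol z)$, and
$D(\sigma^{\mathrm{rev}})$ is the complement of $D(\sigma)$. Together with
\eqref{eq:rhobar}, this gives \eqref{eq:Phibar}.
\end{proof}

\section{Global bases}

\subsection{Configurations and the global basis}

\begin{definition}
A \emph{configuration} on a chain $\bu$ is a sequence
$\bc=(G_n,\nu_n)_{n\in\Z}$ with
\[
G_n\in\bG(u_n,u_{n+1}),\qquad \nu_n\in\Gamma,\qquad
\nu_{n+1}=\nu_n+(\wt G_n)_0 .
\]
It is \emph{finite} if almost all $G_n$ are $1$. It is \emph{periodic} if
$G_{n+p}=T_\beta G_n$ for all $n$.
\end{definition}

To a finite configuration we attach the element
\[
G(\bc)=K_{\nu_{-\infty}}(\cdots*G_1*G_0*G_{-1}*\cdots)\in\cA,
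\]
where $\nu_{-\infty}$ is the value of $\nu_n$ for $n\ll0$. The algebras
$A(u_{-n},u_n)$ exhaust $A$. So by Lemma~\ref{lem:star}\,(i), the map
$\bc\mapsto G(\bc)$ is a bijection from the finite configurations onto the
basis $\{K_\nu G\mid\nu\in\Gamma,\ G\in\bG\}$ of $\cA$.

To a periodic configuration we attach the tensor
\[
z_\bc=K_{\nu_n}\,G_{n+p-1}\otimes\cdots\otimes G_n\in\VV(\bu).
\]
It does not depend on $n$, because $\phi(G_n)=K_{(\wt G_n)_0}G_{n+p}$. The
$z_\bc$ form a bar-invariant $R$-basis of $\VV(\bu)$. Set
\[
\cL(\bu)=\bigoplus_{\bc\text{ periodic}}\Z[t]\,\Phi(z_\bc).
\]

\begin{theorem}\label{thm:global}
For each periodic configuration $\bc$ there is a unique element
$C(\bc)\in\cU(\bu)$ such that
\[
\ol{C(\bc)}=C(\bc),\qquad C(\bc)\in\Phi(z_\bc)+t\cL(\bu).
\]
These elements form an $R$-basis of $\cU(\bu)$. This basis contains
$\iota(K_\nu G)$ for all $\nu\in\Gamma$ and $G\in\bG(u_a,u_{a+p-1})$.
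\end{theorem}

\begin{proof}
Put $h(\bc)=\sum_{n\in\Z/p}h_{u_n}(G_n)$, which is well defined by periodicity.
By Lemma~\ref{lem:tri}, each $\rho_n(z_\bc)-z_\bc$ involves only $z_{\bc'}$
with $h(\bc')<h(\bc)$. So \eqref{eq:Phibar} gives
\[
\ol{\Phi(z_\bc)}\in\Phi(z_\bc)+\sum_{h(\bc')<h(\bc)}R\,\Phi(z_{\bc'}).
\]

We construct $C(\bc)$ by induction on $h(\bc)$. Write
$\ol{\Phi(z_\bc)}-\Phi(z_\bc)=\sum r_{\bc'}C(\bc')$, a finite sum over $\bc'$
with $h(\bc')<h(\bc)$. Then $\ol{r_{\bc'}}=-r_{\bc'}$. So
$r_{\bc'}=s_{\bc'}-\ol{s_{\bc'}}$ with $s_{\bc'}\in t\Z[t]$, and we may take
\[
C(\bc)=\Phi(z_\bc)+\sum s_{\bc'}C(\bc').
\]
By triangularity these elements form a $\Z[t]$-basis of $\cL(\bu)$. Hence
$t\cL(\bu)$ contains no non-zero bar-invariant element, which gives uniqueness.

For the last assertion, take $\sigma=(a+p-1,\dots,a)$, so that
$D(\sigma)=\{a\}$. The operator $\rho_a$ fixes every tensor whose component in
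$F_{a+p-1}$ is $1$. On such a tensor, $\Phi$ is the image under $\iota$ of the
$\diamond$-product of the other components. By Lemma~\ref{lem:star}\,(i), the
bar-invariant element $\iota(K_\nu G)$ lies in $\Phi(z_\bc)+t\cL(\bu)$ for
some $\bc$.
\end{proof}

We call $\{C(\bc)\}$ the \emph{global basis} of $\cU(\bu)$.

\subsection{Change of chains}
Let $\bu'$ be a chain of period $p+1\ge5$, and let $\bu$ be obtained by deleting
one $\langle\beta\rangle$-orbit of cuts. We call this operation, or its
inverse, a \emph{move}.

A move induces a bijection $\theta$ on configurations. At each deleted cut
$u'_n$, we replace $G_n$ and $G_{n-1}$ by $G_n*G_{n-1}$ and forget $\nu_n$.
Both $\theta$ and $\theta^{-1}$ preserve periodicity and finiteness. For
finite $\bc$ we have $G(\theta\bc)=G(\bc)$.

\begin{proposition}\label{prop:move}
There is an algebra isomorphism $\cU(\bu')\simeq\cU(\bu)$ which is compatible
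with the maps $\iota$ and sends $C(\bc)$ to $C(\theta\bc)$.
\end{proposition}

\begin{proof}
Two neighboring pieces of $\bu$ consist of at most three consecutive pieces of
$\bu'$. Two non-neighboring pieces of $\bu$ consist of pairwise
non-neighboring pieces of $\bu'$. By Theorem~\ref{thm:PBW}\,(ii) and the
bilinearity of $\kappa$, we obtain a homomorphism
$j\colon\cU(\bu)\to\cU(\bu')$. It commutes with the bar involution.

Let $\mu\colon\VV(\bu')\to\VV(\bu)$ multiply the two halves of the divided
piece by $\diamond$. Choose a cut $u_a$ which is not an end of that piece. For
both chains, order the pieces decreasingly between $u_a$ and $\beta u_a$. By
\eqref{eq:norm}, $j\,\Pi_\sigma\mu=\Pi_{\sigma'}$. For both orderings the set
$D$ consists of the single cut $u_a$, and the exchange operator at $u_a$
commutes with $\mu$. Hence $j\,\Phi\,\mu=\Phi'$, where $\Phi'$ is the normal
ordering for $\bu'$.

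By Lemma~\ref{lem:star}\,(i), the map $\mu$ is bijective, it identifies the
$\Z[t]$-spans of the two bases, and it sends $z_\bc$ to $z_{\theta\bc}$ modulo
$t$. So $j$ is bijective, and the uniqueness in Theorem~\ref{thm:global} gives
$jC(\theta\bc)=C(\bc)$.
\end{proof}

\begin{proposition}\label{prop:indep}
Suppose that two chains $\bu$ and $\bv$ are connected by moves. The resulting
bijection $\theta$ of configurations and the resulting isomorphism
$\cU(\bu)\simeq\cU(\bv)$ do not depend on the sequence of moves.
\end{proposition}

\begin{proof}
For any sequence of moves, $\theta$ is \emph{local}: each entry of $\theta\bc$
depends only on a fixed finite set of entries of $\bc$. Every configuration
agrees with some finite configuration on a prescribed finite set of entries.
So $\theta$ is determined by its values on finite configurations. On those it
is determined by the equation $G(\theta\bc)=G(\bc)$, which does not involve
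the moves. Finally, the isomorphism is determined by $\theta$, because it
sends $C(\bc)$ to $C(\theta\bc)$.
\end{proof}

\section{Braid symmetries on $\cU_\beta$}

\subsection{The action of the centralizer}
Set
\[
X=\{u\in\B\mid u\Delta^6\le\beta u\}.
\]
This set contains $1$. It is stable under left multiplication by $C_\B(\beta)$
and right multiplication by $\Delta^{\pm1}$. It is also closed under meets,
since left multiplication by $\beta$ and right multiplication by $\Delta$ are
lattice automorphisms. For $u\in X$, let $\bu(u)$ be the chain of period $4$
whose cuts are the $\beta^ku\Delta^j$ with $k\in\Z$ and $0\le j\le3$.

\begin{lemma}\label{lem:conn}
Any two of the chains $\bu(u)$, $u\in X$, are connected by moves.
\end{lemma}

\begin{proof}
Let $u$ and $us$ belong to $X$, with $1\le s\le\Delta$. Put $v_j=u\Delta^j$ for
$0\le j\le3$, and $v_j=us\Delta^j$ for $4\le j\le7$. Then
$v_j\Delta\le v_{j+1}$. For $0\le j\le3$ we also have
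\[
v_{j+4}\Delta=us\Delta^{j+5}\le u\Delta^{j+6}\le\beta v_j .
\]
So the orbits of $v_j,\dots,v_{j+4}$ form a chain of period $5$. Insert
$v_{j+4}$ and delete $v_j$, for $j=0,1,2,3$ in turn. This connects $\bu(u)$ to
$\bu(us\Delta^4)$. The case $s=1$ connects $\bu(v)$ to $\bu(v\Delta^4)$ for
every $v\in X$. Hence $\bu(u)$ is connected to $\bu(us)$.

Now let $u,v\in X$ be arbitrary. Multiplying $v$ on the right by a power of
$\Delta^4$, we may assume $u\le v$. The elements $y_j=v\wedge u\Delta^j$ lie in
$X$ and satisfy $y_j\le y_{j+1}\le y_j\Delta$. Since $y_0=u$ and $y_j=v$ for
large $j$, the assertion follows.
\end{proof}

\begin{definition}
Identify the algebras $\cU(\bu(u))$, $u\in X$, and their global bases by
Proposition~\ref{prop:indep}. We denote the resulting algebra by $\cU_\beta$
and call it the \emph{periodic bosonic extension} attached to $\beta$.
\end{definition}

Extend $T_u$ to the torus by $K_\nu\mapsto K_{\pi(u)\nu}$. It then carries all
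the data attached to $u^{-1}\beta u$ to the data attached to $\beta$. For
$u\in X$, it therefore gives an isomorphism
\[
\cU_{u^{-1}\beta u}\simeq\cU(\bu(u))=\cU_\beta
\]
which preserves the global bases. So $\cU_\beta$ depends only on the conjugacy
class of $\beta$.

\begin{theorem}\label{thm:action}
The group $C_\B(\beta)$ acts on $\cU_\beta$ by algebra automorphisms which
permute the global basis. The element $\beta$ fixes the $\iota(K_\nu)$ and
sends $\iota(x)$ to $\iota(K_{-(\wt x)_0}x)$.
\end{theorem}

\begin{proof}
Let $\gamma\in C_\B(\beta)$. Then $T_\gamma$ is an automorphism of
$(\cA,\circ)$ which commutes with $\phi$. So it induces an isomorphism
$\cU(\bu)\simeq\cU(\gamma\bu)$ for every chain $\bu$. This isomorphism sends
$C(\bc)$ to $C(T_\gamma\bc)$, where
$T_\gamma\bc=(T_\gamma G_n,\pi(\gamma)\nu_n)$, and it commutes with the moves.

Since $\gamma\bu(u)=\bu(\gamma u)$, we obtain an automorphism of $\cU_\beta$.
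These automorphisms form a group action by Proposition~\ref{prop:indep}. The
last assertion follows from $\beta\bu=\bu$ and
$T_\beta(x)=\phi(K_{-(\wt x)_0}x)$.
\end{proof}

\subsection{Faithfulness}

\begin{theorem}\label{thm:faithful}
The kernel of the action of $C_\B(\beta)$ on $\cU_\beta$ is
$\langle\beta\rangle$ if $w$ is elliptic, and is trivial otherwise.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:action}, a non-trivial power of $\beta$ acts trivially if
and only if $\Gamma=0$. It remains to show that an element $\gamma$ of the
kernel is a power of $\beta$.

\smallskip\noindent
(A) Take $\bu=\bu(1)$, indexed so that $u_0=1$ and $u_1=\Delta$. Choose words
for the $u_n^{-1}u_{n+1}$ periodically. With $l=\ell(\beta)$, this gives root
vectors $P_j$ $(j\in\Z)$ such that $T_\beta P_j=P_{j+l}$. It also gives a
parametrization $\ba\mapsto G(\ba)$ of $\bG$ by finitely supported sequences.
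Under it, $T_\beta$ shifts $\ba$ by $l$. The entries $G_n$ of the
configuration of $G(\ba)$ are given by the restrictions of $\ba$ to the pieces.

For a configuration $\bc$ on $\bu$, let $\mathsf R_\gamma\bc$ be the result of
transporting $T_\gamma\bc$ from $\gamma\bu$ back to $\bu$ by moves. The map
$\mathsf R_\gamma$ is local. It satisfies
$G(\mathsf R_\gamma\bc)=T_\gamma G(\bc)$ for finite $\bc$. It fixes every
periodic configuration, because $\gamma$ lies in the kernel.

\smallskip\noindent
(B) Fix $i\in I$. We show that $T_\gamma f_{i,0}=T_\beta^{k}f_{i,0}$ for some
$k\in\Z$.

The basis element $f_{i,0}$ lies in $A(1,\Delta)$ and has height one. So it
equals $P_{j_0}$ for some $j_0$ with $1\le j_0\le l$. Let $\bc$ be the periodic
configuration with $\nu_0=0$, with $G_{4k}=T_\beta^kf_{i,0}$ for all $k$, and
with all other $G_n$ equal to $1$. Let $\bc_M$ be the finite configuration with
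$\nu_0=0$ which keeps only the factors with $|k|\le M$.

The elements $T_\beta^kf_{i,0}$ satisfy \eqref{eq:far} in pairs. So the element
\[
x_M=T_\beta^{M}f_{i,0}\diamond\cdots\diamond T_\beta^{-M}f_{i,0}
\]
is bar-invariant. By Lemma~\ref{lem:star}\,(i) it is congruent to a basis
element modulo $q$, and hence it equals that element. Thus $G(\bc_M)$ is $x_M$
times some $K_\nu$.

Write $T_\gamma f_{i,0}=G(\ba)$. Since $\gamma$ commutes with $\beta$, the
basis element $T_\gamma x_M$ is, up to a power of $q^{1/2}$, the product of the
$T_\beta^kG(\ba)$ with $|k|\le M$. By Lemma~\ref{lem:star}\,(ii), its exponent
at a position $j\in[1,l]$ is $\sum_{|k|\le M}a_{j+kl}$.

On the other hand, $\mathsf R_\gamma$ is local. So for large $M$ the entries
$G_0,\dots,G_3$ of $\mathsf R_\gamma\bc_M$ are those of
$\mathsf R_\gamma\bc=\bc$. Comparing exponents gives
\[
\sum_{k\in\Z}a_{j+kl}=\delta_{j,j_0}\qquad(1\le j\le l).
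\]
All the $a_j$ are non-negative integers. So $\ba$ is a unit vector at some
position $j_0+kl$, which proves the claim.

\smallskip\noindent
(C) Write $T_\gamma f_{i,0}=T_\beta^{k_i}f_{i,0}$, and suppose that
$(\alpha_i,\alpha_j)<0$. Then $f_{i,0}f_{j,0}$ and $f_{j,0}f_{i,0}$ are linearly
independent. If $k_i\ne k_j$, their images under $T_\gamma$ would be
proportional by \eqref{eq:far}. So $k_i=k_j$.

The Dynkin diagram is connected, so all the $k_i$ equal one integer $k$. Then
$T_{\beta^{-k}\gamma}$ fixes every $f_{i,0}$. It commutes with the shift, so it
is the identity of $\hA$. By Theorem~\ref{thm:known}\,(iii), we conclude that
$\gamma=\beta^k$.
\end{proof}

\section{Applications}\label{sec:app}

\subsection{The classical limit}

\begin{corollary}\label{cor:classical}
The algebra $\cU_\beta$ is a domain, and
\[
\cU_\beta/(t-1)\cU_\beta\simeq\Z[\Gamma][P_1,\dots,P_{\ell(\beta)}].
\]
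The group $C_\B(\beta)$ acts on this polynomial ring by Poisson automorphisms,
with the kernel given in Theorem~\ref{thm:faithful}.
\end{corollary}

\begin{proof}
The bar involution is an anti-automorphism which fixes the global basis. So it
induces the identity modulo $t-1$, and the quotient is commutative.
Theorem~\ref{thm:PBW}\,(iii) then gives the isomorphism. Since $\cU_\beta$ is
free over $R$ and the quotient is a domain, $\cU_\beta$ is a domain.

The bracket induced by $(xy-yx)/(t-1)$ is invariant under the action. The
global basis specializes to a basis of the quotient, and the group permutes
it. So the kernel is unchanged.
\end{proof}

\subsection{Complex braid groups}
Let $d$ be a regular number for $\W$ in the sense of Springer \cite{Sp}. By
\cite[Theorem~12.4]{Be}, there is $\varrho\in\B$ with $\varrho^d=\Delta^2$. Its
image in $\W$ is a regular element, whose centralizer $\W_d$ is a complex
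reflection group. By the same theorem, $C_\B(\varrho)$ is isomorphic to the
braid group $\B(\W_d)$.

\begin{corollary}
Let $k$ be such that $\beta=\varrho\Delta^{2k}$ satisfies $\Delta^6\le\beta$.
Then $\B(\W_d)$ acts on $\cU_\beta$ by automorphisms which permute the global
basis. If $\pi(\varrho)$ is elliptic, the kernel is the central subgroup
generated by $\varrho^{dk+1}$. Otherwise the action is faithful. The action on
the classical limit has the same kernel.
\end{corollary}

\begin{proof}
We have $\beta=\varrho^{dk+1}$, $\pi(\beta)=\pi(\varrho)$ and
$C_\B(\beta)=C_\B(\varrho)$. Apply Theorems~\ref{thm:action}
and~\ref{thm:faithful} and Corollary~\ref{cor:classical}.
\end{proof}

The groups $G(d,1,n)$ arise in type $A_{dn-1}$. The following exceptional
groups arise from elliptic elements.
\[
\begin{array}{c|ccccccccc}
\g & F_4&F_4&E_6&E_7&E_8&E_8&E_8&E_8&E_8\\
d & 3&4&3&6&3&4&5&8&12\\ \hline
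\W_d & G_5&G_8&G_{25}&G_{26}&G_{32}&G_{31}&G_{16}&G_9&G_{10}
\end{array}
\]

\begin{example}
Let $\g=\mathfrak{sl}_2$ with $(\alpha,\alpha)=2$, and let $\beta=\Delta^p$ with
$p\ge7$ odd. Then $w=-1$, $\Gamma=0$ and $\mathsf c=0$. The chain
$u_n=\Delta^n$ shows that $\cU_\beta$ has generators $x_n$ $(n\in\Z/p)$ and
relations
\begin{align*}
x_nx_{n+1}&=q^2x_{n+1}x_n+1-q^2,\\
x_mx_n&=q^{2(-1)^{n-m+1}}x_nx_m\qquad(2\le n-m\le p-2).
\end{align*}
This is a cyclic connected quantized Weyl algebra, as studied by Fish and
Jordan \cite{FJ}. The group $C_\B(\beta)/\langle\beta\rangle=\Z/p$ acts by
rotating the generators.
\end{example}

\end{document}
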